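\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ma}{\mathsf a}
\newcommand{\mb}{\mathsf b}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{On the three- and four-branch families of algebraic solutions\\
to Painlev\'e VI equation, their determinant formulas\\
and coalescence to Okamoto polynomials}
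\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Riccati and Picard solutions aside, the algebraic solutions of Painlev\'e VI equation form three continuous families and 45 isolated classes. Masuda expressed the B\"acklund transforms of the two-branch family by determinants of Jacobi polynomials. We obtain such a formula for the two remaining families, on the whole lattice of B\"acklund transformations. The determinants are the $\tau$-functions up to explicit elementary factors. The three-branch family degenerates to all the rational solutions of Painlev\'e IV equation that are given by Okamoto polynomials.
\end{abstract}

\section{Introduction}

Rational and algebraic solutions of the Painlev\'e equations give rise to special polynomials, which often have a determinant structure. The Okamoto polynomials for P$_{\rm IV}$, for example, are specializations of 3-reduced Schur functions \cite{KO,NY}. Special polynomials for P$_{\rm VI}$ were introduced by Umemura \cite{Um}. Masuda \cite{Mas} placed them in a family with two discrete parameters, attached to the solution $y=\sqrt t$. He proved that this family is a specialization of the universal characters, with Jacobi polynomials as entries. Tsuda extended the result to the Garnier system \cite{Ts}, and a survey is given in \cite{No}.

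The equation in question is
\begin{equation}\label{P6}
\begin{split}
\frac{d^2y}{dt^2}={}&\frac12\Bigl(\frac1y+\frac1{y-1}+\frac1{y-t}\Bigr)\Bigl(\frac{dy}{dt}\Bigr)^2
-\Bigl(\frac1t+\frac1{t-1}+\frac1{y-t}\Bigr)\frac{dy}{dt}\\
&+\frac{y(y-1)(y-t)}{2t^2(t-1)^2}
\Bigl[\kappa_\infty^2-\kappa_0^2\frac t{y^2}+\kappa_1^2\frac{t-1}{(y-1)^2}+(1-\theta^2)\frac{t(t-1)}{(y-t)^2}\Bigr].
\end{split}
\end{equation}
Okamoto's group of B\"acklund transformations \cite{Ok} has a normal subgroup of finite index consisting of translations. These shift $(\kappa_0,\kappa_1,\theta,\kappa_\infty)$ by the integer vectors with even sum. We call the images of a solution under this subgroup its \emph{translates}.

After \cite{Mas} appeared, Lisovyy and Tykhyy \cite{LT} classified the algebraic solutions. Up to B\"acklund transformations, each one is of Riccati type, or a Picard solution, or one of 45 exceptional solutions, or a member of one of three continuous families. The families are named II, III and IV, and have two, three and four branches. Family II is the one treated by Masuda. Families III and IV go back to Dubrovin \cite{Du} and Hitchin \cite{Hi}; see \cite{B3} for their history.

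Do families III and IV also have a determinant structure with classical entries? Jimbo and Miwa \cite{JM} wrote quotients of arbitrary $\tau$-functions as determinants, and Ishikawa, Mano and Tsuda \cite{IMT} gave block Toeplitz determinants along certain lines of the lattice. The entries in those formulas are expansion coefficients of solutions to the linear problem, and still have to be found in each case. Rosengren \cite{Ro} described the whole lattice of $\tau$-functions for one Picard solution. We know of no explicit formula for the lattices of families III and IV.

We give such a formula here, again with Jacobi polynomials as entries. Together with \cite{Mas}, it covers all three continuous families. The Picard solutions and the 45 exceptional solutions are not treated. We also show that family III degenerates to the Okamoto hierarchy of P$_{\rm IV}$, which was left outside the coalescence cascade of \cite{Mas}.

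The proof combines three known tools. The first is the direct image of a rank one local system under a branched covering \cite{Du,Ko}. The second is the description of special solutions by finitely many linear conditions \cite{SW}. The third is the Euler transformation from rank three to rank two \cite{B1,DR}. They lead to Jacobi polynomials because both families come from coverings of degree three. The fiber through a critical point then has only one other point, so each linear condition is a coefficient of a product of two binomials.

Section \ref{main} states the formula. Section \ref{cover} describes P$_{\rm VI}$ in terms of cubic coverings, and Section \ref{constr} constructs the two families. The proof is completed in Section \ref{proof}. Section \ref{degen} deals with the degeneration to P$_{\rm IV}$, and Section \ref{tau} identifies the determinants with $\tau$-functions.

\section{A determinant formula}\label{main}

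We treat the two families together. Put $\eta=0$ for type III and $\eta=1$ for type IV, and let
\[
e=3-\eta,\qquad I=\{1,\dots,2+\eta\}.
\]
We use the following functions of a parameter $s$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 &\text{type III}&\text{type IV}\\ \hline
z_1,\ w_1& s-1,\ \ s+2&(s+2)(2s+1),\ \ 2(s-1)^2\\
z_2,\ w_2& s+1,\ \ s-2&(s-1)(2s+1),\ \ 2(s+2)^2\\
z_3,\ w_3& &-(s-1)(s+2),\ \ 2(2s+1)^2\\
t&(s-1)^2(s+2)/4& s^3(s+2)/(2s+1)\\
\Delta&-4&27(2s+1)\\
C&(s+2)/27&1/\bigl(27(2s+1)\bigr)
\end{array}
\]
For a vector $v$, we write $|v|$ for the sum of its components. We write $\one_i$ for the $i$-th unit vector, and $\one=(1,\dots,1)$.

\begin{df}\label{def:R}
Define polynomials $p_m$ by
\begin{equation}
\sum_{m\ge0}p_m(a,b;x_1,x_2)\,\xi^m=(1+x_1\xi)^a(1+x_2\xi)^b,\qquad p_m=0\ \text{ for } m<0.
\end{equation}
Call $(k,n)\in\Z_{\ge0}^{I}\times\Z^e$ \emph{admissible} if $n_1,\dots,n_e$ are pairwise incongruent modulo $e$ and $|n|=\binom e2+e|k|$. Put
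\[
\cM(n)=\{n_j+er\mid 1\le j\le e,\ r\ge0\},\qquad \gamma_h=\frac{\alpha+h+1}{e},
\]
and choose $L\ge\max_j n_j$. Then $R_{k,n}=R_{k,n}(s;\alpha)$ is the determinant
\begin{equation}\label{R}
R_{k,n}=\det\begin{pmatrix}
\Bigl(z_i^m\,p_{2r}\bigl(\alpha+m+\eta(r+\tfrac12),\,-r-\tfrac12;\ z_i-w_i,\ z_i\bigr)\Bigr)_{(i,r),\,m}\\[3mm]
\Bigl(p_{m-h}\bigl(-2\gamma_h,\,-\gamma_h;\ -z_1,\ -w_1\bigr)\Bigr)_{h,\,m}
\end{pmatrix}.
\end{equation}
The columns are indexed by $m=0,\dots,L-1$. The upper rows are indexed by the pairs $(i,r)$ with $i\in I$ and $0\le r<k_i$, in lexicographic order. The lower rows are indexed by the $h\in\cM(n)$ with $h<L$, in increasing order.
\end{df}

The number of lower rows is
\begin{equation}\label{count}
\sum_{j=1}^e\Bigl\lceil\frac{L-n_j}{e}\Bigr\rceil=L-\frac1e\Bigl(|n|-\binom e2\Bigr),
\end{equation}
so the matrix is square. Raising $L$ by one appends a column and the row $(0,\dots,0,1)$. Hence $R_{k,n}\in\mathbb Q[s,\alpha]$ does not depend on $L$. The entries are Jacobi polynomials, because
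\[
p_m(a,b;x_1,x_2)=(x_1-x_2)^m\,P_m^{(a-m,\,b-m)}\Bigl(\frac{x_1+x_2}{x_1-x_2}\Bigr).
\]

To $(\alpha,k,n)$ we attach exponents $\vt=(\vt_1,\vt_2,\vt_3)$ and $\mu=(\mu_1,\mu_2,\mu_3)$ by
\begin{equation}\label{expo}
\begin{gathered}
\vt_i=k_i-\tfrac12\quad(i\in I),\qquad \mu_j=\gamma_{n_j}-1\quad(1\le j\le e),\\
\vt_3=\alpha\quad\text{(type III)},\qquad \mu_3=-\alpha-1\quad\text{(type IV)}.
\end{gathered}
\end{equation}
The parameters of P$_{\rm VI}$ will be
\begin{equation}\label{para}
\kappa_0=\vt_1-\mu_3,\quad \kappa_1=\vt_2-\mu_3,\quad \theta=\vt_3-\mu_3,\quad
\kappa_\infty=\mu_1-\mu_2+1=\frac{n_1-n_2}{e}+1.
\end{equation}
We call $\alpha$ \emph{generic} if $2\alpha\notin\Z$ and, in type IV, also $3\alpha\notin\Z$. In that case
\begin{equation}\label{gen}
\vt_i,\quad \mu_j,\quad \vt_i-\mu_j,\quad \mu_j-\mu_l\ \ (j\ne l)\quad\text{are not integers.}
\end{equation}

The seed solutions and their parameters $(\kappa_0,\kappa_1,\theta,\kappa_\infty)$ are
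\begin{equation}\label{seed}
\begin{aligned}
&\text{III:}& y&=\frac{(s-1)(s+2)}{2s},&&\bigl(-a,-a,2a,\tfrac13\bigr),& a&=\frac{2\alpha+1}6,\\
&\text{IV:}& y&=\frac{s^2(s+2)}{s^2+s+1},&&\bigl(a,a,a,\tfrac12\bigr),& a&=\alpha+\frac12 .
\end{aligned}
\end{equation}
Up to a homography and changes of sign, these are solutions III and IV of \cite{LT}.

\begin{thm}\label{thm}
Let $\alpha$ be generic and $(k,n)$ admissible. Put $n'=n+e\one_1-e\one_2$.
\begin{enumerate}
\item[(1)] The polynomial $R_{k,n}$ does not vanish identically in $s$, and
\begin{equation}\label{ylog}
y_{k,n}=t-\frac{t(t-1)}{\kappa_\infty}\,\frac{d}{dt}\log\Bigl(\Delta^{-\kappa_\infty}\frac{R_{k,n'}}{R_{k,n}}\Bigr)
\end{equation}
is an algebraic solution of P$_{\rm VI}$ with the parameters \eqref{para}.
\item[(2)] If $k_1\ge1$, then
\begin{equation}\label{yprod}
y_{k,n}=\frac{k_1-\frac12}{|\kappa_\infty|}\;C\;
\frac{R_{k+\one_1,\,n+e\one_1}\;R_{k-\one_1,\,n-e\one_2}}{R_{k,n}\;R_{k,n'}} .
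\end{equation}
\item[(3)] Every translate of the seed \eqref{seed} with parameter $\alpha$ equals $y_{k,n}(s;\alpha')$ for some admissible $(k,n)$ with $k_1\ge1$ and some $\alpha'\in\alpha+\Z$.
\end{enumerate}
\end{thm}

As an example in type III, take $k=(1,0)$ and $n=(1,3,2)$. Then $R_{k,n}=1$ and $R_{k,n'}=\alpha s+1$. The two determinants in the numerator of \eqref{yprod} are $\frac92(s-1)(s-1+2\alpha)$ and $1$. Both formulas give
\[
y=\frac{(s-1)(s+2)(s-1+2\alpha)}{4(\alpha s+1)} .
\]
In type IV, the choice $k=(1,0,0)$, $n=(1,2)$ gives
\[
y=\frac{s(s+2)\bigl(3\alpha s-(s-1)^2\bigr)}{3\alpha(s^2+s+1)+(s-1)^2}.
\]

At a non-generic $\alpha$ the determinant may vanish identically, but this is easily repaired. Regard $R_{k,n}$ as a polynomial in $s$. Let $S_{k,n}$ be its quotient by the greatest common divisor of its coefficients in $\mathbb Q[\alpha]$.

\begin{coro}\label{cor}
Let $\alpha\in\mathbb C$, and assume that the seed \eqref{seed} is not of Riccati type. Then each of its translates is given by \eqref{ylog}, with $R$ replaced by $S$ and $\alpha$ by some $\alpha'\in\alpha+\Z$. Consequently every non-Riccati algebraic solution in family III or IV is the image of such a function under one of finitely many fixed B\"acklund transformations.
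\end{coro}

\section{A description of Painlev\'e VI equation by cubic coverings}\label{cover}

In Sections \ref{cover} and \ref{constr}, $\alpha$ is generic.

\subsection{Functions with prescribed exponents}

Put $\lambda(z)=u_1+z^{-\eta}(z-z_1)^2(z-w_1)$. Expanding the products, we find
\begin{equation}\label{lam}
\lambda-u_i=z^{-\eta}(z-z_i)^2(z-w_i)\quad(i\in I),\qquad u_2-u_1=\Delta,\qquad u_3-u_1=\Delta\,t,
\end{equation}
where $u_3$ is defined as $\lambda(0)$ in type III. Thus $\lambda$ has degree three, and $d\lambda/dz=e\,z^{-2\eta}\prod_{i\in I}(z-z_i)$.

We also allow all $z_i,w_i$ to be multiplied by a common factor $\rho$. This multiplies the differences $u_i-u_1$ by $\rho^e$. Near a general point of the resulting three-parameter family, $u_1,u_2,u_3$ are local coordinates. Let $K$ be the field of meromorphic germs at such a point, and put
\[
\mathcal F=z^\alpha K\bigl[z^{\pm1},\,(z-z_i)^{-1}\ (i\in I)\bigr].
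\]
This space is stable under multiplication by $\lambda$, under $\pa_\lambda$, and under the derivations $\pa_i=\pa/\pa u_i$ taken at fixed $\lambda$. We fix branches of all fractional powers, with $\lambda^\kappa\sim z^{e\kappa}$ at $z=\infty$.

A \emph{datum} $\nu=(\vt;\mu)$ is a set of exponents \eqref{expo} with $k\in\Z^I$ and with $n_1,\dots,n_e$ pairwise incongruent modulo $e$. We allow $\alpha$ to be shifted by an integer, and we impose no condition on $|n|$. Each of the six exponents can then be shifted by integers independently. We have
\[
|\mu|-|\vt|=\frac1e\Bigl(|n|-\binom e2\Bigr)-|k| .
\]

Let $\cL(\nu)$ be the space of $F\in\mathcal F$ whose local expansions are as follows:
\[
\begin{array}{ll}
z=z_i:&F\in K[[\lambda-u_i]]+(\lambda-u_i)^{\vt_i}K[[\lambda-u_i]],\\[1mm]
z=\infty:&F\in\sum_{j=1}^e\lambda^{\mu_j-1}K[[\lambda^{-1}]],\\[1mm]
z=0\text{, type III}:&F\in(\lambda-u_3)^{\vt_3}K[[\lambda-u_3]],\\[1mm]
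z=0\text{, type IV}:&F\in\lambda^{\mu_3-1}K[[\lambda^{-1}]].
\end{array}
\]
In these expansions, $[F]_i^{\kappa}$ denotes the coefficient of $(\lambda-u_i)^\kappa$, and $[F]^{\kappa}$ denotes that of $\lambda^\kappa$. By \eqref{gen}, the exponent $\kappa$ determines the point at which $[F]^\kappa$ is taken. Termwise differentiation and multiplication give
\begin{equation}\label{ops}
\begin{gathered}
\pa_\lambda\cL(\vt;\mu)\subset\cL(\vt-\one;\mu-\one),\qquad
\pa_i\cL(\vt;\mu)\subset\cL(\vt-\one_i;\mu),\\
(\lambda-u_i)\cL(\vt;\mu)\subset\cL(\vt+\one_i;\mu+\one).
\end{gathered}
\end{equation}

\begin{lem}\label{dim}
We have $\dim_K\cL(\nu)\ge|\mu|-|\vt|$.
\end{lem}

\begin{proof}
Take $L\ge\max(0,n_1,\dots,n_e)$ and $J\ge\max(0,-k_i)$ for all $i\in I$. We look for $F$ in the form $F\,d\lambda=z^\alpha f(z)\,dz$. Here $f$ is a polynomial of degree $<L$ plus principal parts of order $\le2J$ at the points $z_i$. There are $L+2J\,\#I$ unknown coefficients, and the condition at $z=0$ holds automatically.

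At $z_i$, put $\zeta=(\lambda-u_i)^{1/2}$, so that $F=O(\zeta^{-2J-1})$. We must cancel the even powers $\zeta^{-2J},\dots,\zeta^{-2}$ and the odd powers $\zeta^{-2J-1},\dots,\zeta^{2k_i-3}$. These are $2J+k_i$ conditions.

At infinity, $F$ is a series in the powers $\lambda^{\gamma_h-1}$ with $h<L$. We must cancel those with $h\in\cM(n)$, and their number is \eqref{count}. Subtracting the number of conditions from the number of unknowns gives $|\mu|-|\vt|$.
\end{proof}

\subsection{Linear relations}

Call $\nu$ \emph{regular} if $|\mu|=|\vt|$ and $\cL(\nu)=0$. Let $\nu$ be regular, and let $\tilde\vt\le\vt$ and $\tilde\mu\ge\mu$ componentwise. Exactly $|\tilde\mu|-|\tilde\vt|$ coefficients are allowed in $\cL(\tilde\vt;\tilde\mu)$ but not in $\cL(\nu)$. They determine an element of $\cL(\tilde\vt;\tilde\mu)$, and by Lemma \ref{dim} they can be prescribed freely. In particular, for $i,j=1,2,3$ there are unique functions
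\[
F_j\in\cL(\vt;\mu+\one_j),\quad [F_j]^{\mu_j}=1,\qquad
G_i\in\cL(\vt-\one_i;\mu),\quad [G_i]_i^{\vt_i-1}=1 .
\]
Put
\[
a_{ji}=[F_j]_i^{\vt_i},\qquad b_{ij}=[G_i]^{\mu_j-1},\qquad
c_{jl}=[F_j]^{\mu_l-1}\ \ (j\neq l),\qquad g_{il}=[G_i]_l^{\vt_l}.
\]
Let $F$ and $G$ be the column vectors of the $F_j$ and $G_i$. Let $\ma=(a_{ji})$, $\mb=(b_{ij})$, $\Theta=\diag(\vt_i)$, $M=\diag(\mu_j)$ and $U=\diag(u_i)$.

\begin{lem}\label{rel}
Let $\nu$ be regular. For $l\ne i$ we have
\begin{gather}
\pa_\lambda F=\ma\Theta G,\qquad (\lambda-U)G=\mb F,\label{r1}\\
\pa_iF_j=-\vt_ia_{ji}G_i,\qquad \pa_lG_i=-\vt_lg_{il}G_l,\label{r2}\\
\ma\Theta\mb=M,\qquad(\mb\ma)_{ii}=1,\qquad(\mb\ma)_{il}=(u_l-u_i)g_{il},\label{r3}\\
\pa_la_{ji}=-\vt_la_{jl}g_{li},\qquad \pa_lb_{ij}=-\vt_lg_{il}b_{lj},\qquad \pa_ic_{12}=-\vt_ia_{1i}b_{i2}.\label{r4}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{ops}, we have $\pa_\lambda F_j\in\cL(\vt-\one;\mu)$ and $(\lambda-u_i)G_i\in\cL(\vt;\mu+\one)$. The first space has the basis $G_1,G_2,G_3$, and the second has the basis $F_1,F_2,F_3$. Comparing leading coefficients gives \eqref{r1}.

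The normalized coefficients are constant. Hence $\pa_iF_j\in\cL(\vt-\one_i;\mu)$ and $\pa_lG_i\in\cL(\vt-\one_l;\mu)$, which gives \eqref{r2}.

To get \eqref{r3}, take the coefficients of $\lambda^{\mu_l-1}$ in the first equation of \eqref{r1}, and those of $(\lambda-u_l)^{\vt_l}$ in the second. Taking coefficients in \eqref{r2} gives \eqref{r4}.
\end{proof}

By \eqref{gen} and \eqref{r3}, the matrices $\ma$ and $\mb$ are invertible, and
\begin{equation}\label{inv}
\mb M^{-1}\ma=\Theta^{-1}.
\end{equation}
The matrix $V=\mb\ma\Theta=\mb M\mb^{-1}$ has eigenvalues $\mu_j$. Its entries are $V_{ii}=\vt_i$ and $V_{il}=\vt_l(u_l-u_i)g_{il}$.

\begin{lem}\label{nonzero}
If $\nu$ is regular, then no $a_{ji}$ or $b_{ij}$ is zero, and all the data $\nu\pm(\one_i;\one_j)$ are regular.
\end{lem}

\begin{proof}
Suppose that $b_{ij}=0$. By \eqref{r4}, $V_{il}b_{lj}=0$ for both $l\ne i$. The $j$-th column of $\mb$ is an eigenvector of $V$ with eigenvalue $\mu_j$. If it has a single nonzero entry $b_{lj}$, then $\mu_j=V_{ll}=\vt_l$. If it has two, then the $i$-th row of $V$ is $\vt_i\one_i$, so $\vt_i$ is an eigenvalue of $V$. Both cases contradict \eqref{gen}.

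The same argument applies to $a_{ji}$, since the rows of $\ma\Theta$ are left eigenvectors of $V$.

Finally, $\cL(\vt+\one_i;\mu+\one_j)$ consists of the multiples of $F_j$ with $[\,\cdot\,]_i^{\vt_i}=0$. Likewise $\cL(\vt-\one_i;\mu-\one_j)$ consists of the multiples of $G_i$ with $[\,\cdot\,]^{\mu_j-1}=0$. Both spaces are therefore zero.
\end{proof}

\subsection{Reduction to a system of rank two}

We recall the following result from \cite[Appendix C]{JM}. Let $A_1,A_2,A_3$ be $2\times2$ matrices such that $A_i$ has eigenvalues $0,\theta_i$ and $-\sum A_i=\diag(\sigma_1,\sigma_2)$. Suppose that the system
\begin{equation}\label{lax}
\pa_xY=\sum_{i=1}^3\frac{A_i}{x-u_i}\,Y,\qquad \pa_iY=-\frac{A_i}{x-u_i}\,Y
\end{equation}
is compatible. Let $x=u_1+(u_2-u_1)y$ be the zero of the $(1,2)$ entry of $\sum A_i/(x-u_i)$. If $y\not\equiv0,1,t,\infty$, then $y$ solves \eqref{P6} in the variable $t=(u_3-u_1)/(u_2-u_1)$. The parameters are $(\theta_1,\theta_2,\theta_3,1-\sigma_1+\sigma_2)$.

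\begin{prop}\label{two}
Let $\nu$ be regular. Then the matrices
\[
A_i=\Bigl(\vt_i\,a_{ji}\,b_{il}\,(1-\mu_3/\mu_l)\Bigr)_{j,l=1,2}
\]
define a compatible system \eqref{lax}. The corresponding solution $y_\nu$ of P$_{\rm VI}$ has the parameters \eqref{para}, and
\begin{equation}\label{yc}
y_\nu=t-\frac{t(t-1)}{\kappa_\infty}\frac{d}{dt}\log\bigl[(u_2-u_1)^{-\kappa_\infty}c_{12}\bigr]
=(u_3-u_1)\,\frac{\vt_1a_{11}b_{12}}{\kappa_\infty\,c_{12}} .
\end{equation}
\end{prop}

\begin{proof}
For $l=1,2$, let $F^{(l)}$ and $G^{(l)}$ be the parts of the expansions at $z=\infty$ whose exponents lie in $\mu_l+\Z$. They satisfy \eqref{r1} and \eqref{r2}. On such series, define the Euler transformation termwise by
\[
\cE\lambda^\kappa=\frac{\Gamma(\kappa+1)}{\Gamma(\kappa+1-\mu_3)}\,x^{\kappa-\mu_3}.
\]
The constants are finite and nonzero by \eqref{gen}. We have $\cE\pa_i=\pa_i\cE$, $\cE\pa_\lambda=\pa_x\cE$ and $\cE\lambda\pa_\lambda=(x\pa_x+\mu_3)\cE$.

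Since $G=\mb M^{-1}\pa_\lambda F$, the second equation of \eqref{r1} becomes
\begin{equation}\label{EG}
(x-U)\,\cE G^{(l)}=\mb N\,\cE F^{(l)},\qquad N=1-\mu_3M^{-1}.
\end{equation}
The last diagonal entry of $N$ is zero, so $F_3$ does not occur on the right. By the first equations of \eqref{r1} and \eqref{r2}, the matrix $Y=(\cE F_j^{(l)})_{j,l=1,2}$ therefore satisfies \eqref{lax}. It has the form $(1+O(x^{-1}))\,x^{\diag(\mu_1-\mu_3,\,\mu_2-\mu_3)}$ times an invertible constant diagonal matrix. Hence $Y$ is invertible, and \eqref{lax} is compatible.

Each $A_i$ has rank one. By \eqref{r3} and \eqref{inv},
\[
\tr A_i=\vt_i(\mb N\ma)_{ii}=\vt_i-\mu_3,\qquad \sum_iA_i=\diag(\mu_1-\mu_3,\ \mu_2-\mu_3).
\]
This gives the parameters \eqref{para}.

Write $c=c_{12}$. By \eqref{r4}, $(A_i)_{12}=-(1-\mu_3/\mu_2)\,\pa_ic$, and this is nonzero by Lemma \ref{nonzero}. In particular $c\ne0$ and $\sum\pa_ic=0$. Equations \eqref{r1}--\eqref{r3} also give $(\lambda\pa_\lambda+\sum u_i\pa_i)F=MF$. The coefficient of $\lambda^{\mu_2-1}$ in the first component yields $\sum u_i\pa_ic=\kappa_\infty c$.

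Thus $(u_2-u_1)^{-\kappa_\infty}c$ depends on $t$ alone, and
\[
\sum_{i=1}^3\frac{\pa_ic}{x-u_i}=\kappa_\infty c\;\frac{x-u_1-(u_2-u_1)y_\nu}{(x-u_1)(x-u_2)(x-u_3)} .
\]
All three residues are nonzero, so $y_\nu\not\equiv0,1,t$. The residues at $u_3$ and $u_1$ give the two expressions in \eqref{yc}.
\end{proof}

\section{Construction of the families of algebraic solutions}\label{constr}

\subsection{The seed solutions}

Let $k=0$, and let $n$ be a permutation of $(0,\dots,e-1)$. If $F\in\cL(\nu)$, then $F\,d\lambda=z^\alpha f(z)\,dz$, where $f$ has no finite pole and vanishes at infinity. Hence $f=0$, and $\nu$ is regular.

Take $n=(0,2,1)$ in type III and $n=(0,1)$ in type IV. Then $F_1\,d\lambda=e\,z^\alpha dz$. At infinity we have $z=\lambda^{1/e}+(2z_1+w_1)/e+O(\lambda^{-1/e})$, and so
\[
c_{12}=\frac{\alpha}{e}\,(2z_1+w_1).
\]
For $\rho=1$, this is $\alpha s$ in type III and $3\alpha(s^2+s+1)$ in type IV. In the two types, respectively,
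\begin{equation}\label{ddt}
t(t-1)\frac d{dt}=\frac{(s^2-1)(s^2-4)}{12}\,\frac d{ds},\qquad
t(t-1)\frac d{dt}=\frac{s(s^2-1)(s+2)}{6}\,\frac d{ds}.
\end{equation}
Substitution into \eqref{yc} gives exactly the solutions \eqref{seed}.

\subsection{Application of B\"acklund transformations}

Any datum with $|\mu|=|\vt|$ can be joined to one of the data above by steps $\pm(\one_i;\one_j)$. Lemma \ref{nonzero} therefore gives the following.

\begin{prop}\label{reg}
Every datum with $|\mu|=|\vt|$ is regular.
\end{prop}

We use one more known fact \cite{JM,IIS,B2}. The elementary Schlesinger transformations of \eqref{lax} shift one $\theta_i$ and one $\sigma_j$ by $\pm1$. They act on solutions of P$_{\rm VI}$ as the corresponding translations, and they generate the group of translations.

\begin{prop}\label{BT}
Let $\nu$ be regular.
\begin{enumerate}
\item[(1)] The datum $\nu-(\one;\one)$ gives the same solution and the same parameters as $\nu$.
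\item[(2)] For $j=1,2$, the system \eqref{lax} of $\tilde\nu=\nu-(\one_i;\one_j)$ is an elementary Schlesinger transform of that of $\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The functions $F_j$ of the new datum are $\mu_j^{-1}\pa_\lambda F_j$. Hence $c_{12}$ is multiplied by the constant $(\mu_2-1)/\mu_1$, which does not affect \eqref{yc}.

(2) By uniqueness, the functions attached to $\tilde\nu$ are
\[
\tilde F_j=G_i/b_{ij},\qquad \tilde F_l=F_l-c_{lj}\tilde F_j\quad(l\ne j).
\]
The exponent $\mu_3$ is unchanged, and so is $\cE$. By \eqref{EG}, we get $\tilde Y=T(x)Y$. Here $T$ is a rational matrix whose only pole is a simple one at $u_i$, and $\det T=(1-\mu_3/\mu_j)/(x-u_i)$. This gauge transformation lowers $\theta_i$ by one, raises $\sigma_j$ by one, and keeps the other exponents. Up to a constant diagonal factor, it is therefore the elementary Schlesinger transformation of that type.
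\end{proof}

\section{Proof of the determinant formula}\label{proof}

Let $\alpha$ be generic and $(k,n)$ admissible, with datum $\nu$. Take $L$ large. As in Lemma \ref{dim}, with $J=0$, every $F\in\cL(\nu)$ satisfies
\[
F\,d\lambda\in\bigoplus_{m=0}^{L-1}K\,z^{\alpha+m}dz .
\]
On this space, define the linear forms
\[
\varphi_{i,r}=\Res_{z=z_i}(\lambda-u_i)^{-r-1/2}F\,d\lambda,\qquad
\psi_h=-\Res_{z=\infty}(\lambda-u_1)^{-\gamma_h}F\,d\lambda .
\]
Then $\varphi_{i,r}=2[F]_i^{r-1/2}$, and $\psi_h$ is $e$ times the coefficient of $(\lambda-u_1)^{\gamma_h-1}$ at infinity. Passing from powers of $\lambda$ to powers of $\lambda-u_1$ is unitriangular within each class of exponents modulo $\Z$. Hence $\cL(\nu)$ is the common kernel of the $\varphi_{i,r}$ with $r<k_i$ and the $\psi_h$ with $h\in\cM(n)$, $h<L$.

Let $\cD_{k,n}$ be the determinant of these forms on the basis $z^{\alpha+m}dz$, with the rows ordered as in Definition \ref{def:R}.

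\begin{lem}\label{DR}
We have
\[
\cD_{k,n}=R_{k,n}\prod_{i\in I}\prod_{r=0}^{k_i-1}\pi_{i,r},\qquad
\pi_{i,r}=z_i^{\alpha+\eta(r+1/2)-2r}\,(z_i-w_i)^{-3r-1/2}.
\]
\end{lem}

\begin{proof}
By \eqref{lam}, the value of $\varphi_{i,r}$ on $z^{\alpha+m}dz$ is
\[
\Res_{z=z_i}\ z^{\alpha+m+\eta(r+1/2)}\,(z-z_i)^{-2r-1}\,(z-w_i)^{-r-1/2}\,dz .
\]
Put $z=z_i+z_i(z_i-w_i)\xi$. Then $z=z_i\bigl(1+(z_i-w_i)\xi\bigr)$ and $z-w_i=(z_i-w_i)(1+z_i\xi)$. The residue is therefore $\pi_{i,r}$ times the entry of \eqref{R} in row $(i,r)$ and column $m$.

Similarly, the value of $\psi_h$ is the coefficient of $z^{-1}$ in
\[
z^{m-h-1}\,(1-z_1/z)^{-2\gamma_h}\,(1-w_1/z)^{-\gamma_h},
\]
which is the entry in row $h$ and column $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
(1) Proposition \ref{reg} gives $\cD_{k,n}\neq0$. The determinant \eqref{R} is homogeneous in the $z_i,w_i$, so $R_{k,n}$ is still nonzero at $\rho=1$.

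Delete the row $\psi_{n_1}$. The kernel of the remaining rows is spanned by $F_1$. On $F_1$ we have $\psi_{n_1}=e$ and $\psi_{n_2-e}=e\,c_{12}$. Replacing $\psi_{n_1}$ by $\psi_{n_2-e}$ produces the rows of $(k,n')$. Therefore
\[
c_{12}=\pm\,\cD_{k,n'}/\cD_{k,n}=\pm\,R_{k,n'}/R_{k,n}.
\]
The first expression in \eqref{yc}, taken at $\rho=1$, is now \eqref{ylog}.

(2) Write $\varphi=\varphi_{1,k_1-1}$, $\varphi'=\varphi_{1,k_1}$, $\psi=\psi_{n_1}$ and $\psi'=\psi_{n_2-e}$. Let $\Phi$ be the list of rows of $\cD_{k,n}$ other than $\varphi$ and $\psi$. Its kernel has the basis $G_1,F_1$. On this basis the four forms take the values
\[
\varphi=(2,\ 0),\qquad\varphi'=(*,\ 2a_{11}),\qquad\psi=(0,\ e),\qquad\psi'=(e\,b_{12},\ e\,c_{12}).
\]
Each of the four determinants in \eqref{yprod} arises by inserting two of these forms into $\Phi$. Up to a common nonzero factor and a sign, it is the $2\times2$ determinant of their values:
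\[
\begin{array}{c|cccc}
\text{determinant}&\cD_{k+\one_1,n+e\one_1}&\cD_{k-\one_1,n-e\one_2}&\cD_{k,n}&\cD_{k,n'}\\ \hline
\text{inserted rows}&\varphi,\varphi'&\psi',\psi&\varphi,\psi&\varphi,\psi'\\
\text{value}&4a_{11}&e^2b_{12}&2e&2e\,c_{12}
\end{array}
\]
Each inserted row contributes the sign $(-1)^q$, where $q$ is the number of rows of $\Phi$ that precede it. This number is the same for $\varphi$ and $\varphi'$, so these signs cancel in the cross ratio. One further sign appears when $\psi$ precedes $\psi'$, that is, when $\kappa_\infty<0$. Hence
\[
\frac{a_{11}b_{12}}{\kappa_\infty c_{12}}
=\frac1{|\kappa_\infty|}\,\frac{\cD_{k+\one_1,n+e\one_1}\,\cD_{k-\one_1,n-e\one_2}}{\cD_{k,n}\,\cD_{k,n'}} .
\]
By Lemma \ref{DR}, passing from $\cD$ to $R$ introduces the factor $\pi_{1,k_1}/\pi_{1,k_1-1}=z_1^{\eta-2}(z_1-w_1)^{-3}$. At $\rho=1$, its product with $u_3-u_1=\Delta t$ equals $C$ in both types. The second expression in \eqref{yc} is then \eqref{yprod}.

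(3) By Proposition \ref{BT}(2), every translate of the seed equals $y_\nu$ for some regular datum $\nu$. By Proposition \ref{BT}(1), we may add any multiple of $(\one;\one)$ to $\nu$, and so make all $k_i\ge1$. The resulting datum comes from an admissible pair and some $\alpha'\in\alpha+\Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix a translation. The pair $(k,n)$ and the integer $\alpha'-\alpha$ found in (3) depend only on this translation. For generic $\alpha$, replacing $R$ by $S$ does not change \eqref{ylog}. Thus the translate and the formula with $S$ are the same rational function of $(s,\alpha)$.

No $S_{k,n}$ vanishes identically in $s$ at any value of $\alpha$. Moreover $\kappa_\infty$ is nonzero and independent of $\alpha$. Hence the formula can be specialized to every $\alpha$. If the seed is not of Riccati type, no denominator in the successive B\"acklund transformations vanishes identically. The translate can then be specialized as well, and the two specializations agree.

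The last assertion holds because the translations have finite index in Okamoto's group.
\end{proof}

\section{Degeneration of algebraic solutions}\label{degen}

We consider P$_{\rm IV}$ in the form
\begin{equation}\label{P4}
\frac{d^2v}{dX^2}=\frac1{2v}\Bigl(\frac{dv}{dX}\Bigr)^2+\frac32v^3+4Xv^2+2(X^2-A)v+\frac Bv .
\end{equation}
For integers $m,r$, it has a unique rational solution with $(A,B)=\bigl(m,\,-2(2r-m+\frac13)^2\bigr)$ \cite{Mu}. These solutions form the Okamoto hierarchy.

Let $(0,n)$ be admissible of type III. Define
\[
\sum_{m\ge0}q_m(X)\xi^m=\exp(2X\xi+3\xi^2),\qquad Q_n(X)=\det(q_{m-h}),
\]
where $q_m=0$ for $m<0$, and the rows $h$ and columns $m$ are those of \eqref{R}. Let $h_1<\dots<h_L$ be the row indices. Then $Q_n$ is the Jacobi--Trudi determinant of the partition with parts $i-1-h_i$. This partition is a 3-core, so $Q_n$ is a generalized Okamoto polynomial \cite{KO,NY}. Its degree $d(n)$ is the size of the partition.

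\begin{thm}\label{deg}
In type III, put $\alpha=3\ep^{-2}$ and $s=\frac23\ep X$. As $\ep\to0$, we have $\ep^{d(n)}R_{0,n}\to Q_n$ and
\begin{equation}\label{vlim}
v_\ep:=\frac{1}{\ep\,(y_{0,n}-\frac12)}\ \longrightarrow\ v=-2\kappa_\infty\Bigl(\frac d{dX}\log\frac{Q_{n'}}{Q_n}\Bigr)^{-1}.
\end{equation}
The limit solves \eqref{P4} with $A=1-n_3$ and $B=-2\kappa_\infty^2$. Every solution in the Okamoto hierarchy arises in this way.
\end{thm}

\begin{proof}
We have $\gamma_h=\ep^{-2}+O(1)$, $2z_1+w_1=3s$ and $2z_1^2+w_1^2=3s^2+6$. Therefore
\[
(1-z_1\ep\xi)^{-2\gamma_h}(1-w_1\ep\xi)^{-\gamma_h}=\exp\bigl(2X\xi+3\xi^2+O(\ep)\bigr).
\]
Thus $\ep^{m-h}$ times the $(h,m)$ entry of \eqref{R} tends to $q_{m-h}$. This proves the first limit.

Since $d(n')-d(n)=n_1-n_2+3=3\kappa_\infty\ne0$, the ratio $Q_{n'}/Q_n$ is not constant. Now \eqref{vlim} follows from \eqref{ylog} and \eqref{ddt}. The function $v_\ep$ is rational in $(X,\ep)$, so its $X$-derivatives also converge at general $X$.

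It remains to take the limit of the equation. Put $W=y-\frac12=1/(\ep v_\ep)$ and $T=t-\frac12=-\frac12\ep X+O(\ep^3)$. The parameters are
\[
\kappa_0=\kappa_1=-\ep^{-2}-\frac{2n_3-1}{6},\qquad \theta=2\ep^{-2}-\frac{n_3-2}{3}.
\]
The square bracket in \eqref{P6} equals
\[
\kappa_\infty^2-\frac{\kappa_0^2}{W^2}\Bigl(1-\frac{2T}W+\frac3{4W^2}+O(\ep^4)\Bigr)
+\frac{\theta^2-1}{W^2}\Bigl(\frac14-T^2+\frac T{2W}+O(\ep^4)\Bigr).
\]
Because $\theta^2/4-\kappa_0^2=(1-n_3)\ep^{-2}+O(1)$, it tends to
\[
\Omega=\kappa_\infty^2-v^2\bigl(n_3-1+X^2+2Xv+\tfrac34v^2\bigr).
\]
Multiply \eqref{P6} by $\ep^3/4$ and let $\ep\to0$. For $f=1/v$ we obtain
\[
\frac{d^2f}{dX^2}=\frac{3}{2f}\Bigl(\frac{df}{dX}\Bigr)^2+2f^3\,\Omega ,
\]
which is \eqref{P4} with the stated parameters.

Finally, for integers $m,r$, take $n=(3r-m,\ 2m+2-3r,\ 1-m)$. Then $(0,n)$ is admissible, $A=m$ and $\kappa_\infty=2r-m+\frac13$. By uniqueness, we obtain the whole hierarchy.
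\end{proof}

\begin{rem}
For $n=(0,2,1)$, the limit is $v=-2X/3$. For $n=(1,0,2)$, we have $Q_n=1$ and $2Q_{n'}=4X^4+12X^2-9$. The limit is then
\[
v=-\frac{2X}{3}-\frac{2X^2-3}{X(2X^2+3)},\qquad (A,B)=\Bigl(-1,-\frac{32}9\Bigr).
\]
\end{rem}

\section{Relationship to the $\tau$-functions}\label{tau}

Umemura's polynomials are defined as the non-trivial factors of $\tau$-functions. The determinants $R_{k,n}$ play this role for families III and IV. Following \cite{JM}, put
\[
H_i=\sum_{l\ne i}\frac{\tr A_iA_l}{u_i-u_l},\qquad \pa_i\log\hat\tau=H_i,\qquad \tau(t)=\hat\tau(0,1,t).
\]

\begin{thm}\label{tauthm}
Let $\alpha$ be generic and $(k,n)$ admissible. Put $\chi=\frac12\bigl(\sum\mu_j^2-\sum\vt_i^2\bigr)$. Let $\beta=-\frac12\alpha(\alpha+1)$ in type III, and $\beta=\frac12(\alpha+\frac12)^2$ in type IV. Then, up to a constant factor,
\begin{equation}\label{tauf}
\tau=\Delta^{-\chi}\,R_{k,n}\prod_{i\in I}
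z_i^{\,\beta+\alpha k_i+\eta k_i^2/2-k_i(k_i-1)}\,(z_i-w_i)^{1/24-k_i(3k_i-2)/2}.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{inv}, $\tr A_iA_l=V_{il}V_{li}$ for $l\ne i$. Hence $\sum H_i=0$ and $\sum u_iH_i=\chi$, so that $\hat\tau=(u_2-u_1)^\chi\,\tau$.

From \eqref{r1} we get $G+(\lambda-U)\pa_\lambda G=VG$. The coefficient of $(\lambda-u_i)^{\vt_i}$ in the $i$-th component gives $g_{ii}=\sum_{l\ne i}V_{il}g_{li}$. By \eqref{r3}, this means
\begin{equation}\label{Hg}
H_i=\vt_i\,g_{ii}.
\end{equation}

We next derive the formula of \cite{JM} for $\tau$-quotients in our setting. Let $\tilde\nu=\nu-(\one_i;\one_j)$. For $l\ne i$ we have $\tilde G_l=G_l-(b_{lj}/b_{ij})G_i$. Then \eqref{Hg} and \eqref{r4} give
\[
\tilde H_l-H_l=\pa_l\log b_{ij}.
\]
Adding a constant to $\lambda$ does not change $b_{ij}$, so $\sum_l\pa_lb_{ij}=0$. The identity therefore holds for $l=i$ as well.

Let $i\in I$, $k_i\ge1$ and $j\le e$. Delete the row $\varphi_{i,k_i-1}$ of $\cD_{k,n}$, and argue as in Section \ref{proof} with $G_i$ in place of $F_1$. This gives
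\[
b_{ij}=\pm\frac2e\,\frac{\cD_{k-\one_i,\,n-e\one_j}}{\cD_{k,n}} .
\]
Hence, up to constants, $\hat\tau/\cD_{k,n}$ is invariant under these steps. Such steps and their inverses join any admissible pair to one with $k=0$ and $n$ a permutation of $(0,\dots,e-1)$. By Lemma \ref{DR}, it suffices to prove \eqref{tauf} in that case, where $R_{k,n}=1$.

There $G_i$ is a multiple of $\pa_\lambda\bigl(z^{\alpha+1}/(z-z_i)\bigr)$ for each $i\in I$. Expanding at $z_i$ and using \eqref{Hg}, we obtain
\[
H_i=\frac{z_i^\eta}{2(z_i-w_i)}\Bigl[\frac{\alpha(\alpha+1)}{2z_i^2}
-p_2\Bigl(\frac\eta2,-\frac12;\frac1{z_i},\frac1{z_i-w_i}\Bigr)\Bigr].
\]
At $\rho=1$ we have $\frac d{ds}\log\tau=\Delta\frac{dt}{ds}H_3$.

In type III, $H_3=-H_1-H_2$. This gives $\frac d{ds}\log\tau=2\beta s/(s^2-1)$, and so $\tau=(s^2-1)^\beta$.

In type IV, $z_3-w_3=-9s(s+1)$, and
\[
\frac d{ds}\log\tau=\frac1{2s+1}\Bigl[\frac{9\beta\,s(s+1)}{(s-1)(s+2)}+\frac14-\frac{(s-1)(s+2)}{24\,s(s+1)}\Bigr].
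\]
Therefore
\[
\tau=\bigl[(s-1)(s+2)\bigr]^{2\beta}\,\bigl[s(s+1)\bigr]^{1/12}\,(2s+1)^{\beta/2-1/16}.
\]
Here $z_1-w_1=9s$, $z_2-w_2=-9(s+1)$ and $\chi=\frac32\beta+\frac1{16}$. Both results agree with \eqref{tauf}.
\end{proof}

\end{document}
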